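# The phase transition for invariable generation by Ewens permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that for every $0<\alpha<1/\log 2$, exactly $\lfloor(1-\alpha\log2)^{-1}\rfloor+1$ Ewens($\alpha$) permutations are needed to invariably generate $S_n$ with probability bounded away from zero. This settles all the critical cases left open by Brito, Fowler, Junge and Levy. At each critical point we find an asymptotic formula for the generation probability, valid throughout the critical window. Above the critical point we prove polynomial decay, with the exact order near that point. For $\alpha>1/\log 2$, the number of permutations needed has order $\log\log n$.

## 1. Introduction

The Ewens($\alpha$) measure gives a permutation in $S_n$ weight proportional to $\alpha^{\#\text{cycles}}$. Permutations *invariably generate* $S_n$ if every choice of their conjugates generates $S_n$. Let $G_{n,m}(\alpha)$ be the probability that $m$ independent Ewens($\alpha$) permutations do so.

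A *Poisson profile* is a multiset with $X_j$ copies of each $j\ge1$, where the $X_j$ are independent Poisson variables of mean $\alpha/j$. Its *sumset* is the set of sums of its finite submultisets.

Let $m_\alpha$ be the least $m$ with $\liminf_n G_{n,m}(\alpha)>0$. (As in [Bu] we use the lower limit, since no pair invariably generates $S_6$.) Let $s_\alpha$ be the least $m$ such that $m$ independent sumsets meet only in $0$ with positive probability. The critical parameters are
$$\alpha_m=\frac{m-1}{m\log 2},\qquad m\ge2 .$$

### Previous results

- Pemantle, Peres and Rivin [PPR] and Eberhard, Ford and Green [EFG] showed that $m_1=4$. In particular, $G_{n,3}(1)\to0$ by [EFG].
- Brito, Fowler, Junge and Levy [BFJL] obtained $m_\alpha=s_\alpha=\lceil(1-\alpha\log2)^{-1}\rceil$ for non-critical $\alpha<1/\log2$, and the value $\infty$ for $\alpha\ge1/\log 2$. At $\alpha_m$ their bounds allow $m$ or $m+1$, and their Question 1 asks which is correct. Their Question 3 proposes that order $\log n$ permutations are needed when $\alpha>1/\log2$.
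- Burnette [Bu] corrected the scope of several statements of [BFJL], proved $m_\alpha=s_\alpha$ for all $\alpha$, and identified $\lim_n G_{n,m}(\alpha)$ for $\alpha\ne\alpha_m$. He also settled the first critical point: $m_{\alpha_2}=3$ and $G_{n,2}(\alpha_2)\asymp(\log n)^{-1/2}$. His proof uses an identity special to two profiles, and he leaves every $\alpha_m$ with $m\ge3$ open.

### New results

**Theorem 1.** For every $0<\alpha<1/\log2$,
$$m_\alpha=s_\alpha=\Big\lfloor\frac1{1-\alpha\log2}\Big\rfloor+1 .$$
At $\alpha=\alpha_m$, the intersection of $m$ independent sumsets is almost surely infinite.

**Theorem 2.** Fix $m\ge2$, and let $\xi$ be a standard normal variable. There is a constant $V_m\in(0,\infty)$ with the following property. If $n\to\infty$ and $\theta\to0$ with $\theta\sqrt{\log n}$ bounded above, then
$$G_{n,m}(\alpha_me^\theta)\sim 2(1-2^{-m})V_m\;\mathbb E\Big(\frac{\xi}{\sqrt{(m-1)\log_2n}}-\theta\Big)^+ .$$
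In particular,
$$G_{n,m}(\alpha_m)\sim(1-2^{-m})V_m\sqrt{\frac{2}{\pi(m-1)\log_2n}} .$$
As $\theta\uparrow0$, the probability that $m$ sumsets of parameter $\alpha_me^\theta$ meet only in $0$ is asymptotic to $2V_m|\theta|$.

**Theorem 3.** Fix $m\ge2$ and put $\gamma(\alpha)=m\big(\alpha-\alpha_m-\alpha_m\log(\alpha/\alpha_m)\big)$. There is $\alpha_m^*>\alpha_m$ such that, for each fixed $\alpha>\alpha_m$ and all large $n$,
$$n^{-\gamma(\alpha)}(\log n)^{-3/2}\ll G_{n,m}(\alpha)\ll n^{-\gamma(\min(\alpha,\alpha_m^*))}(\log n)^{-3/2}.$$
The two bounds match for $\alpha_m<\alpha\le\alpha_m^*$. For three uniform permutations they give $n^{-0.0023}\ll G_{n,3}(1)\ll n^{-c}$ for some $c>0$.

**Theorem 4.** Fix $\alpha>1/\log2$. There are constants $c,C>0$ such that $G_{n,m}(\alpha)\to0$ if $m\le c\log\log n$, and $G_{n,m}(\alpha)\to1$ if $m\ge C\log\log n$.

Theorem 1 is new at every $\alpha_m$ with $m\ge3$ and completes the answer to Question 1 of [BFJL]. Theorem 2 is new even for $m=2$. I know of no earlier power-saving bound for $G_{n,3}(1)$. Theorem 4 shows that the order proposed in Question 3 is too large. I do not determine whether $\alpha_3^*$ can be taken as large as $1$, or the growth rate at $\alpha=1/\log2$.

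### Method

At $\alpha_m$, the number of cycles of length up to about $2^t$, minus $(m-1)t$, behaves like a centred random walk. The main new step, Proposition 9, shows that avoiding a common sum costs a constant factor for each bounded gain in the height of this walk.

Several ingredients are borrowed. Counting collisions and then adding a few large elements is the method of Maier and Tenenbaum [MT], used in [EFG, BFJL]. Walks of this kind appear in [GS, Bu]. Deducing the tail of a stopping time from Wald's identity follows Novikov [No]. The use of prime cycles goes back to Dixon [Di].

## 2. The Poisson model

Fix $m\ge2$ and put $d=m-1$. Until Section 8, implied constants may depend on $m$.

Take $m$ independent Poisson processes on $(0,\infty)$ of rate $\lambda=\alpha\log2$, called *colours*. Put $t_0=0$ and $t_j=(1+\frac12+\dots+\frac1j)/\log2$. A point in $(t_{j-1},t_j]$ has *value* $j$. The values of each colour form a Poisson profile. Since $\log j\le t_{j-1}\log2$ and $t_j\log 2\le1+\log j$, a point at $u$ has value in $[2^u/e,2^u]$.

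*Block $r$* is the interval $(r-1,r]$. Let $N_i(r,t]$ count the points of colour $i$ in $(r,t]$, and put $N=\sum_iN_i$. Let $\mathcal N$ be the σ-field generated by all the block counts $N_i(r-1,r]$.

Label the points in each block at random. Given $\mathcal N$, their values are independent, and the value of a point in block $r$ has two properties:

- **(V1)** It lies in $[2^r/6,2^r]$, and equals any given integer with probability at most $8\cdot2^{-r}$.
- **(V2)** There is a run of at least $2^{r-3}-2$ consecutive integers, each taken with probability at least $2^{-r}$.

Both hold because every interval $(t_{j-1},t_j]$ meeting the block has length $1/(j\log2)\in[2^{-r},8\cdot2^{-r}]$.

Let $\mathcal L_i(t)$ be the sumset of the values of colour $i$ up to time $t$. Let $\Lambda(t)$ be the total of all values up to time $t$. Let $\mathcal G_t$ be generated by $\mathcal N$ and these values. Define
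$$\tau=\min\Big\{t\in\mathbb N:\ \bigcap_i\mathcal L_i(t)\ne\{0\}\Big\},\qquad W(t)=N(0,t]-dt .$$
The full sumsets meet only in $0$ exactly when $\tau=\infty$. Adding points can only decrease $\tau$.

In Sections 2–5, $\mathbb P$ and $\mathbb E$ refer to $\alpha=\alpha_m$. Then $\lambda=d/m$, and $W$ is a centred random walk on $\mathbb Z$ with steps $\mathrm{Poisson}(d)-d$. We write $\mathbb P_\theta$ for the law at $\alpha=\alpha_me^\theta$. Up to time $t$ its density with respect to $\mathbb P$ is
$$e^{\theta W(t)-\psi(\theta)t},\qquad \psi(\theta)=d(e^\theta-1-\theta).\tag{1}$$

Put $\omega(t)=(1+t)^{-3/2}$, and note the convolution bound $\omega*\omega\ll\omega$. For integers $t,h,y\ge0$ let
$$\mathcal B_t(h,y)=\Big\{\max_{r\le t}W(r)\le h,\ W(t)=h-y\Big\}.$$
The standard ballot estimate for centred walks of finite variance [AS, Lemma 2.2] gives
$$\mathbb P(\mathcal B_t(h,y))\ll(1+h)(1+y)\,\omega(t).\tag{2}$$

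The following weights measure imbalance between the colours. Put $\beta=1-\frac1{2m}$ and, for integers $r\le v$, let $\chi_i(r,v)=2^{N_i(r,v]-\beta(v-r)}$. Define
$$R_i(r,t)=\sum_{v=r}^t\chi_i(r,v),\qquad R(r,t)=\prod_{i=1}^mR_i(r,t),\qquad Z(s,t)=\sum_{r=s}^t2^{W(r)-W(s)}R(r,t)^2 .$$
Thus $1\le R_i(s,t)\le R(s,t)\le Z(s,t)$.

Since $\beta>d/m$, we can fix $0<p\le\frac1{2m}$ with $\mathbb E\,\chi_1(0,1)^{4mp}<1$. Then $\mathbb E\,\chi_i(r,r+u)^{4mp}$ decays exponentially in $u$. Also
$$R(r,t)^{2p}\le\sum_iR_i(r,t)^{2mp}\le\sum_i\sum_{v=r}^t\chi_i(r,v)^{2mp},\qquad\text{so}\qquad \mathbb E\,R(r,t)^{2p}\ll1.\tag{3}$$

**Lemma 5.** We have $\mathbb E[Z(0,t)^p;\mathcal B_t(h,y)]\ll2^{ph}(1+h)(1+y)\,\omega(t)$.

*Proof.* By (3),
$$Z(0,t)^p\le\sum_i\sum_{r+u\le t}2^{pW(r)}\chi_i(r,r+u)^{2mp}.$$
Fix $i,r,u$. Write $W(r)=h-x$ and $\Delta=W(r+u)-W(r)$, and ignore the barrier between times $r$ and $r+u$. By (2), the constraint after time $r+u$ has conditional probability
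$$\ll(1+x)(1+|\Delta|)(1+y)\,\omega(t-r-u).$$
By Cauchy–Schwarz, $\mathbb E[\chi_i(r,r+u)^{2mp}(1+|\Delta|)]\ll\omega(u)$. Applying (2) to the first $r$ steps, the term contributes
$$\ll\sum_{x\ge0}2^{p(h-x)}(1+h)(1+x)^2(1+y)\,\omega(r)\,\omega(u)\,\omega(t-r-u).$$
Now sum over $x$, $r$ and $u$. ∎

## 3. Three estimates given the counts

A *solution* consists of nonempty sets $U_1,\dots,U_m$ of points of the respective colours, with equal sums of values. If $s_i$ is the last block met by $U_i$, the solution has *type* $(\min s_i,\max s_i)$.

**Lemma 6.** Given $\mathcal N$, a solution of type $(r,v)$ exists with probability at most
$$8^d\,2^{W(r)}R(r,v)\,2^{-(v-r)/(2m)}.$$

*Proof.* Fix the $s_i$, and an index $i_0$ with $s_{i_0}=r$. There are at most $\prod_i2^{N_i(0,s_i]}$ choices of the sets. For each choice, reveal all values except one from $U_i$ in block $s_i$, for each $i\ne i_0$. By (V1), the sums agree with probability at most $8^d2^{r-\sum s_i}$. The product of these two bounds is
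$$8^d2^{W(r)}\prod_i2^{N_i(r,s_i]-(s_i-r)}\le 8^d2^{W(r)}2^{-(v-r)/(2m)}\prod_i\chi_i(r,s_i).$$
Sum over the $s_i$. ∎

Attach two independent fair bits $\epsilon,\epsilon'$ to every point. Let $Y_i(t)$ be the sum of $(\epsilon-\epsilon')\cdot(\text{value})$ over the points of colour $i$ up to time $t$. For nonempty $J\subseteq\{1,\dots,m\}$, let $Q_J(t)$ be the probability, over the bits only, that the $Y_i(t)$ with $i\in J$ are all equal. Put
$$\Phi_t=2^{-t}\Lambda(t)+\sum_{J\neq\emptyset}2^{(|J|-1)t}Q_J(t).$$
The next lemma says that $\Phi$ contracts when the walk rises.

**Lemma 7.** There is a constant $C_0$ such that, for $s<t$,
$$\mathbb E[\Phi_t\mid\mathcal G_s]\le C_0\,2^{W(s)-W(t)}\big(R(s,t)\Phi_s+Z(s,t)\big).$$
Moreover,
$$2^{-t}(\Lambda(t)-\Lambda(s))\ll2^{W(s)-W(t)}Z(s,t).\tag{4}$$

*Proof.* For every $i$ and $r\le t$,
$$1\le\sum_{v=r}^t2^{t-v-N_i(v,t]}\le2^{t-r-N_i(r,t]}R_i(r,t).$$
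Hence for every $J$, including the empty set,
$$2^{r-t}\prod_{i\in J}\sum_{v=r}^t2^{t-v-N_i(v,t]}\le2^{W(r)-W(t)}R(r,t).\tag{5}$$

Fix $J\ne\emptyset$. For $i\in J$, let $r_i$ be the last block in $(s,t]$ containing a point of colour $i$ with $\epsilon\ne\epsilon'$. Put $r_i=s$ if there is none. A given vector $(r_i)$ occurs with probability at most $\prod_{i\in J}2^{-N_i(r_i,t]}$. Let $r=\min r_i$.

If $r>s$, the argument of Lemma 6 shows that the $Y_i(t)$ agree with conditional probability at most $8^d2^{r}\prod_{i\in J}2^{-r_i}$.

If $r=s$, let $I=\{i:r_i=s\}$. For $i\in I$ we have $Y_i(t)=Y_i(s)$, and these agree with probability $Q_I(s)\le2^{-(|I|-1)s}\Phi_s$. Each remaining colour matches their common value with conditional probability at most $8\cdot2^{-r_i}$. We obtain the same bound as before, multiplied by $\Phi_s$.

Summing over $(r_i)$ and using (5),
$$\mathbb E\big[2^{(|J|-1)t}Q_J(t)\mid\mathcal G_s\big]\le8^d\Big(2^{W(s)-W(t)}R(s,t)\Phi_s+\sum_{s<r\le t}2^{W(r)-W(t)}R(r,t)\Big).$$

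Next, $2^{-t}(\Lambda(t)-\Lambda(s))\le\sum_{r=s}^{t-1}2^{r+1-t}N(r,r+1]$, and $N(r,r+1]\le2^{N(r,r+1]}\le2^mR(r,t)$. So (5) with $J=\emptyset$ gives (4). It also gives $2^{-t}\Lambda(s)\le2^{s-t}\Phi_s\le2^{W(s)-W(t)}R(s,t)\Phi_s$. Adding these bounds proves the lemma. ∎

For an integer $K\ge1$, let $L=L(K)$ be the least integer with $2^{L-3}\ge2K+3$. Let $\Gamma(s)\in\mathcal N$ be the event that blocks $s+1,\dots,s+L-1$ are empty and block $s+L$ has exactly one point of each colour. Put
$$D(s)=\{(x_i-x_m)_{i<m}:\ x_i\in\mathcal L_i(s)\text{ for all }i\}.$$

**Lemma 8.** On $\Gamma(s)$, if every $\mathcal L_i(s)$ lies in $[0,K2^s]$, then
$$\mathbb P(\tau\le s+L\mid\mathcal G_s)\ge2^{-mL}\,2^{-ds}|D(s)|.$$
In particular, on $\Gamma(s)\cap\{\Phi_s\le K\}$ this probability is at least $c_K=2^{-mL}/K$.

*Proof.* Let $a_1,\dots,a_m$ be the new values. If $(a_m-a_i)_{i<m}\in D(s)$, then $a_1+x_1=\dots=a_m+x_m$ for suitable $x_i\in\mathcal L_i(s)$, so $\tau\le s+L$.

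The run in (V2) has length at least $(2K+1)2^s$. Choose $a_m$ among its middle $2^s$ integers, and choose any vector of $D(s)$. The resulting $a_i$ all lie in the run. This gives $2^s|D(s)|$ successful tuples, each of probability at least $2^{-m(s+L)}$.

Finally, $Q_{\{1,\dots,m\}}(s)$ is the collision probability of a distribution on $D(s)$. By Cauchy–Schwarz, $|D(s)|\ge1/Q_{\{1,\dots,m\}}(s)\ge2^{ds}/\Phi_s$. ∎

## 4. The walk cannot climb high before $\tau$

For an integer $H\ge1$, define $\sigma_0=0$ and
$$\sigma_{k+1}=\min\{t>\sigma_k:\ W(t)\ge W(\sigma_k)+H\}.$$
These times are almost surely finite and $\mathcal N$-measurable. The sequences of block counts in the intervals $(\sigma_k,\sigma_{k+1}]$ are independent and identically distributed.

**Proposition 9.** There are $H$ and $\kappa\in(0,1]$ such that, for all $s\ge0$,
$$F(s):=\sum_{k\ge0}\mathbb E\big[e^{\kappa W(\sigma_k)};\ \sigma_k=s<\tau\big]\ll\omega(s).$$

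*Proof.* **Step 1: one interval.** For each $H$ we claim that
$$\mathbb E\big[e^{W(\sigma_1)}Z(0,\sigma_1)^p;\ \sigma_1=\ell\big]\ll_H\omega(\ell).\tag{6}$$
Let $\nu=N(\ell-1,\ell]$. If $\sigma_1=\ell$, then $\mathcal B_{\ell-1}(H-1,y)$ holds for some $0\le y<\nu$, and $W(\ell)\le H+\nu$. From the definitions, $R(r,\ell)\le2^{m+\nu}R(r,\ell-1)$ for $r<\ell$, so $Z(0,\ell)\le4^{m+\nu+1}Z(0,\ell-1)$.

The Poisson variable $\nu$ is independent of the earlier blocks. By Lemma 5, the left side of (6) is therefore
$$\ll_H\omega(\ell)\sum_{y\ge0}(1+y)\,\mathbb E[(4e)^\nu;\nu>y]\ll\omega(\ell).$$

**Step 2: a contracting recursion.** Put
$$A_k=\big(C_02^{-H}R(\sigma_k,\sigma_{k+1})\big)^p,\qquad B_k=\big(C_0Z(\sigma_k,\sigma_{k+1})\big)^p.$$
By (3), $\mathbb E\,R(0,\infty)^p<\infty$, so we can fix $H$ with $\mathbb EA_0\le\frac12$. By (6), $\mu=\mathbb EB_0$ is finite. Now fix an integer $K\ge1$ with $K^p\ge8\mu$. With this $K$, set $g_k=c_K\mathbf 1_{\Gamma(\sigma_k)}$ and
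$$\mathbf v_k=\mathbf 1_{\tau>\sigma_k}\begin{pmatrix}1\\ \Phi_{\sigma_k}^p\end{pmatrix},\qquad M_k=\begin{pmatrix}1-g_k&K^{-p}g_k\\ B_k&A_k\end{pmatrix}.$$
On $\Gamma(\sigma_k)$ the walk does not rise above $W(\sigma_k)$ in the next $L$ steps, so $\sigma_{k+1}>\sigma_k+L$. Hence $M_k$ is a function of the counts in $(\sigma_k,\sigma_{k+1}]$.

Given $\mathcal N$ the times $\sigma_k$ are deterministic, so Lemmas 7 and 8 apply at these times. They give, coordinatewise,
$$\mathbb E[\mathbf v_{k+1}\mid\mathcal G_{\sigma_k}]\le M_k\mathbf v_k .$$
For the first coordinate, use Lemma 8 and $\mathbf 1_{\Phi\le K}\ge1-K^{-p}\Phi^p$. For the second, use Lemma 7, Jensen's inequality and $(x+y)^p\le x^p+y^p$. The matrices are nonnegative, so
$$\mathbb E[\mathbf v_k\mid\mathcal N]\le M_{k-1}\cdots M_0\mathbf v_0,\tag{7}$$
where $\mathbf v_0$ is a constant vector.

For $\mathbf w=(1,4\mu)^{\mathsf T}$ we have $(\mathbb EM_0)\mathbf w\le(1-\frac12\mathbb Eg_0,\ 3\mu)^{\mathsf T}$. This is strictly smaller than $\mathbf w$ in both coordinates. All entries of $M_0$ are $\ll Z(0,\sigma_1)^p$. So by (6) and dominated convergence there are $\kappa\in(0,1]$ and $\rho\in(0,1)$ with
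$$\mathbb E\big[e^{\kappa W(\sigma_1)}M_0\big]\mathbf w\le\rho\,\mathbf w.\tag{8}$$

**Step 3: summation.** Let $M(\ell)=\mathbb E[e^{\kappa W(\sigma_1)}M_0;\sigma_1=\ell]$. Its entries are $\ll\omega(\ell)$ by (6). By (7) and independence, for $k,s\ge1$ the $k$th term of $F(s)$ is at most the first coordinate of
$$\sum_{\ell_1+\dots+\ell_k=s}M(\ell_k)\cdots M(\ell_1)\mathbf v_0 .$$
In each product some $\ell_j$ is at least $s/k$. Bound that factor by $O(k^{3/2}\omega(s))$ times the all-ones matrix, and sum freely over the other lengths. By (8), the total over the $k$ choices of $j$ is $\ll k^{5/2}\rho^{k-1}\omega(s)$. Sum over $k$, and note that $F(0)=1$. ∎

**Corollary 10.**

(a) For fixed $0<\theta\le\kappa$ and integers $T\ge0$, we have $\mathbb E[e^{\theta W(T)};\tau>T]\ll_\theta\omega(T)$.

(b) Almost surely $\tau<\infty$, and $\mathbb E\,e^{c|W(\tau)|}<\infty$ for some $c>0$.

*Proof.* (a) Split according to the last $\sigma_k\le T$. Since $W(\sigma_k)\ge0$, the expectation is at most
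$$\sum_{s\le T}F(s)\sum_{y\ge0}e^{\theta(H-1-y)}\,\mathbb P(\mathcal B_{T-s}(H-1,y))\ll_\theta(\omega*\omega)(T)\ll\omega(T).$$

(b) Since $\sum_k\mathbb P(\tau>\sigma_k)\le\sum_sF(s)<\infty$, the time $\tau$ is almost surely finite. Let $W^*=\max_{t\le\tau}W(t)$. If $\sigma_k<\tau\le\sigma_{k+1}$, then $W^*\le W(\sigma_{k+1})$. Hence
$$\mathbb E\,e^{\kappa W^*}\le\mathbb E\,e^{\kappa W(\sigma_1)}\sum_sF(s)<\infty .$$

For the lower tail, put $\varepsilon=1/(4md)$ and $a=\lfloor\varepsilon h/2\rfloor$. Suppose that $W(\tau)\le-h$ and $W^*\le a$. Then there is a solution of some type $(r,r+u)$ with $r+u=\tau$. For this $r$ we have $\max_{t\le r}W(t)\le a$ and $W(r)\le du-h$. The latter inequality gives
$$2^{W(r)}2^{-u/(2m)}\le2^{(1-\varepsilon)W(r)}2^{-\varepsilon h}2^{-u/(4m)}.$$
Apply Lemma 6 with $\min(1,x)\le x^p$. The weight $R(r,r+u)$ is independent of the first $r$ blocks. By (3) and (2),
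$$\mathbb P(W(\tau)\le-h,\ W^*\le a)\ll2^{-p\varepsilon h}\sum_r\mathbb E\Big[2^{p(1-\varepsilon)W(r)};\max_{t\le r}W(t)\le a\Big]\ll(1+a)2^{pa-p\varepsilon h}.$$
This bound and $\mathbb P(W^*>a)$ both decay exponentially in $h$. ∎

## 5. The tail of $\tau$

**Proposition 11.** There is an integer $L_0$ with the following property. For all large integers $T$ and all integers $1\le y\le\sqrt T$, with probability $\gg yT^{-3/2}$ all of the following hold:

- $\tau>T$ and $W(T)=-dL_0-y$;
- $\Lambda(T)\le2^{T+L_0+y}$;
- every colour has a point of prime value in some block $r$ with $\sqrt T<r\le T/2$.

*Proof.* Put $t=T-L_0$. Let $\mathcal A\in\mathcal N$ be the event that the first $L_0$ blocks are empty and the walk restarted at time $L_0$ satisfies $\mathcal B_t(0,y)$.

Takács's ballot theorem [Ta] concerns exchangeable nonnegative integer variables $\nu_1,\dots,\nu_n$ with sum $k\le n$. It says that $\nu_1+\dots+\nu_j<j$ holds for all $1\le j\le n$ with probability $1-k/n$. Apply it to the counts in $dt$ intervals of length $1/d$. With Stirling's formula it gives
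$$\mathbb P(\mathcal B_t(0,y))\ge\frac y{dt}\,\mathbb P(W(t)=-y)\gg yT^{-3/2}.$$
So Lemma 5 gives $\mathbb E[Z(L_0,T)^p\mid\mathcal A]\ll1$. The constant is independent of $L_0$, provided $T$ is large in terms of $L_0$.

On $\mathcal A$, every solution has type $(r,v)$ with $r>L_0$. Lemma 6 and (4) therefore give
$$\mathbb P(\tau\le T\mid\mathcal N)\ll2^{-dL_0}Z(L_0,T),\qquad \Lambda(T)\ll2^{T+y}Z(L_0,T).$$
Taking $p$th moments, each of the first two conditions fails with probability $\ll2^{-pL_0}$ given $\mathcal A$. Fix $L_0$ so that each of these probabilities is at most $1/4$. Then $\mathbb P(\mathcal A)\gg yT^{-3/2}$.

For the last condition, put $\Theta_i=\sum_{\sqrt T<r\le T/2}N_i(r-1,r]/r$, so that $\mathbb E\Theta_i\asymp\log T$. By (V2) and the prime number theorem, colour $i$ fails the condition with probability at most $e^{-c\Theta_i}$ given $\mathcal N$. Also $\mathbb E\,e^{-\sqrt T\,\Theta_i}\le e^{-\sqrt T\,\mathbb E\Theta_i/2}$, so $\mathbb P(\Theta_i\le\mathbb E\Theta_i/4)\le e^{-\sqrt T}$ for large $T$. Thus the last condition fails with probability $o(1)$ given $\mathcal A$. ∎

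Define $V=V_m=\mathbb E\,W(\tau)$. It is finite by Corollary 10.

**Proposition 12.** We have $V>0$. If $T\to\infty$ and $\theta\to0$ with $\theta\sqrt T$ bounded above, then
$$\mathbb P_\theta(\tau>T)\sim2V\,\mathbb E\big(\xi/\sqrt{dT}-\theta\big)^+ .$$
Also $\mathbb P_\theta(\tau=\infty)\sim2V|\theta|$ as $\theta\uparrow0$.

*Proof.* Given $\theta$ and $z>0$, let $\eta>0$ solve $\psi(\eta)=\psi(\theta)+z$. Then $\eta>\theta$. By Corollary 10 and monotonicity, $\mathbb P_\eta(\tau<\infty)=1$. By (1), this says that $\mathbb E\,e^{\eta W(\tau)-\psi(\eta)\tau}=1$. Using (1) again,
$$1-\mathbb E_\theta e^{-z\tau}=\mathbb E\big[(e^{\eta W(\tau)}-e^{\theta W(\tau)})e^{-\psi(\eta)\tau}\big]=(\eta-\theta)(V+o(1))\tag{9}$$
as $(\theta,z)\to(0,0)$. The last step is dominated convergence, justified by Corollary 10(b). Note that $\eta\sim\sqrt{\theta^2+2z/d}$.

Summing Proposition 11 over $y$ gives $\mathbb P(\tau>T)\gg T^{-1/2}$. Hence $1-\mathbb Ee^{-z\tau}\gg\sqrt z$, and (9) with $\theta=0$ shows that $V>0$. Letting $z\downarrow0$ first in (9) gives the last assertion of the proposition.

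For the main assertion, we may pass to a subsequence along which $\theta\sqrt{dT}\to x\in[-\infty,\infty)$.

Suppose that $x$ is finite, and put $g_T(v)=V^{-1}\sqrt{dT}\,\mathbb P_\theta(\tau>vT)$. By (9) with $z=u/T$,
$$\int_0^\infty e^{-uv}g_T(v)\,dv\to\frac{\sqrt{x^2+2u}-x}{u}\qquad(u>0).$$
The limit is the Laplace transform of
$$g(v)=2\max(-x,0)+\int_v^\infty\frac{e^{-x^2w/2}}{\sqrt{2\pi w^3}}\,dw=2\,\mathbb E\big(\xi/\sqrt v-x\big)^+ .$$
The transform is computed from $\int_0^\infty(1-e^{-aw})(2\pi w^3)^{-1/2}dw=\sqrt{2a}$. The two expressions for $g$ agree because they have the same derivative and the same limit at infinity.

By the continuity theorem for Laplace transforms [Fe, §XIII.1], $\int_0^vg_T\to\int_0^vg$ for all $v$. Each $g_T$ is monotone and $g$ is continuous, so $g_T(1)\to g(1)$. This is the assertion.

If $x=-\infty$, use $g_T(v)=\mathbb P_\theta(\tau>vT)/(V|\theta|)$ instead. The transforms tend to $2/u$, so $g_T(1)\to2$. In this case $\mathbb E(\xi/\sqrt{dT}-\theta)^+\sim|\theta|$, which completes the proof. ∎

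## 6. From profiles to permutations

In this section $\pi,\pi_1,\dots,\pi_m$ are independent Ewens($\alpha$) permutations in $S_n$. Estimates are uniform for $\alpha$ in compact subsets of $(0,\infty)$.

Write $X=(X_1,\dots,X_n)$ and $|X|=\sum_{j\le n}jX_j$. The cycle counts of $\pi$ have the law of $X$ given $|X|=n$. For real $k\ge1$ we have
$$\mathbb P\Big(\sum_{j\le k}jX_j<k/2\Big)\gg1.\tag{10}$$
Indeed, with probability $\gg1$ there is no value in $(k/(4\alpha+4),k]$. The smaller values are independent of this event, and their total has mean at most $k/4$.

**Lemma 13.** Let $1\le b\le b'\le n/2$ be integers.

(a) The counts of cycles of length at most $b$ are within total variation distance $O(b/n)$ of $(X_j)_{j\le b}$. With probability $1-O(b/n)$, some cycle is longer than $b$.

(b) These counts, together with the sign of $\pi$, are within total variation distance $O(b/b'+(b'/n)^{2\alpha})$ of $(X_j)_{j\le b}$ together with an independent fair sign.

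*Proof.* We use the Feller coupling [ABT1]. Let $\zeta_j$ be independent Bernoulli variables of mean $\alpha/(\alpha+j-1)$. The gaps between successive ones in the word $\zeta_1\cdots\zeta_n1$ are distributed as the cycle lengths of $\pi$. The gaps in the infinite word $\zeta_1\zeta_2\cdots$ form a Poisson profile.

Outside an event of probability $O(b/b')$, no two ones after position $b'$ are within distance $b$, and there is no one in $(n-b,n]$. Then the last gap of the finite word exceeds $b$. Moreover the gaps of length at most $b$ are the same in both words, and can be read from $\zeta_1,\dots,\zeta_{2b'}$. Taking $b'=\lfloor n/2\rfloor$ gives (a).

Given $\zeta_1,\dots,\zeta_{2b'}$, the sign $(-1)^{n-\sum_{j\le n}\zeta_j}$ has mean of absolute value
$$\prod_{2b'<j\le n}\Big|1-\frac{2\alpha}{\alpha+j-1}\Big|\ll(b'/n)^{2\alpha}.$$
This gives (b). ∎

**Lemma 14.** Delete from $\pi$ the cycle through an independent uniform point. The remaining cycle counts $X^*$ have the law of $X$ given $|X|<n$.

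*Proof.* Let $c$ be a count vector with $|c|=n-j<n$, and let $e_j$ be the $j$th unit vector. Then
$$\mathbb P(X^*=c)=\frac{j(c_j+1)}n\cdot\frac{\mathbb P(X=c+e_j)}{\mathbb P(|X|=n)}=\frac{\alpha\,\mathbb P(X=c)}{n\,\mathbb P(|X|=n)},$$
which is proportional to $\mathbb P(X=c)$. ∎

An *invariant size* of a permutation is the size $k\in[1,n-1]$ of an invariant set. Call a permutation *good* if it has a cycle of prime length $q\le n-3$ and no other cycle of length divisible by $q$. Let $\mathcal P$ be the set of primes in $((\log n)^3,\sqrt n]$.

**Lemma 15.**

(a) Good permutations with no common invariant size generate a group containing $A_n$.

(b) The probability that, for some $q\in\mathcal P$, the permutation $\pi$ has both a $q$-cycle and another cycle of length divisible by $q$ is $O((\log n)^{-2})$.

(c) The probability that $\pi$ is not good is $O\big((\log n)^{-2}+(\log\log n/\log n)^\alpha\big)$.

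*Proof.* (a) The group is transitive. Suppose that it preserves a partition into parts of size $s$, with $1<s<n$. Each generator has a power that is a single $q$-cycle, for some prime $q$. This power fixes every part, since otherwise it would move at least $qs$ points. So its support lies in one part. The generator preserves this support, and hence that part.

Thus $s$ is a common invariant size, a contradiction. So the group is primitive. By Jordan's theorem [Wi, Theorem 13.9], a primitive group containing a cycle of prime length at most $n-3$ contains $A_n$.

(b) Let $h_k=\alpha(\alpha+1)\cdots(\alpha+k-1)/k!\asymp(k+1)^{\alpha-1}$. The expected number of ordered pairs of distinct cycles with lengths $q$ and $j$ is $\alpha^2h_{n-q-j}/(qjh_n)$.

Sum over the multiples $j\le n-q$ of $q$. Those with $j\le n/2$ contribute $O(q^{-2}\log n)$. With $a=\min(\alpha,1)$, the others contribute
$$\ll q^{-1}n^{-a}\Big(1+\sum_{1\le i\le n/q}(iq)^{a-1}\Big)\ll q^{-1}n^{-a}+q^{-2}.$$
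Now sum over $q\in\mathcal P$.

(c) By Lemma 13(a), the probability that $\pi$ has no cycle length in $\mathcal P$ is $\exp(-\alpha\sum_{q\in\mathcal P}1/q)+O(n^{-1/2})$. Apply Mertens' theorem and (b). ∎

Let $f(b)$ be the probability that $m$ Poisson profiles have no common positive sum using only values at most $b$. In the model of Section 2 at parameter $\alpha=\alpha_me^\theta$,
$$\mathbb P_\theta(\tau>\log_2b+3)\le f(b)\le\mathbb P_\theta(\tau>\log_2b).\tag{11}$$

**Proposition 16.** We have $G_{n,m}(\alpha)\ll f(n)$. Moreover, with $b=\lfloor n/(\log n)^2\rfloor$,
$$G_{n,m}(\alpha)=(1-2^{-m})f(b)+O\Big(f(b)-f(n)+\frac1{\log n}+\Big(\frac{\log\log n}{\log n}\Big)^\alpha\Big).$$

*Proof.* Let $\mathcal I$ be the event that the $\pi_i$ have no common invariant size, and $\mathcal O$ the event that some $\pi_i$ is odd. Invariable generation implies $\mathcal I\cap\mathcal O$. By Lemma 15(a), the converse holds when all the $\pi_i$ are good.

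Delete one cycle from each $\pi_i$ as in Lemma 14. By (10), the joint law of the remaining counts has bounded density with respect to that of $m$ independent copies of $X$. On $\mathcal I$ the remaining cycles have no common positive sum. This proves the first claim.

Let $\mathcal I_b$ be the event that the cycles of length at most $b$ have no common positive sum. On $\mathcal I\setminus\mathcal I_b$ the common sum must be $n$, so $\pi_1$ has no cycle longer than $b$. This has probability $O(b/n)$.

On $\mathcal I_b\setminus\mathcal I$, choose invariant sets of a common size at most $n/2$. With conditional probability at least $2^{-m}$, the deletions miss all of them. The remaining cycles then have a common positive sum, but none using only lengths at most $b$. Hence $\mathbb P(\mathcal I_b\setminus\mathcal I)\ll f(b)-f(n)$.

Finally, Lemma 13(b) with $b'=\lfloor n/\log n\rfloor$ gives
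$$\mathbb P(\mathcal I_b\cap\mathcal O)=(1-2^{-m})f(b)+O\big((\log n)^{-1}+(\log n)^{-2\alpha}\big).$$
Combine these estimates with Lemma 15(c). ∎

## 7. Proofs of Theorems 1–3

Throughout, write $\alpha=\alpha_me^\theta$.

**Proof of Theorem 1.** By Corollary 10(b), Proposition 12 and monotonicity, $\mathbb P_\theta(\tau=\infty)>0$ if and only if $\theta<0$. That condition is equivalent to $m>(1-\alpha\log2)^{-1}$. By Proposition 16,
$$G_{n,m}(\alpha)\to(1-2^{-m})\,\mathbb P_\theta(\tau=\infty).$$
One permutation or one sumset never suffices, so the formula follows.

At $\alpha_m$, condition on the event that there are no values at most $k$. This event has positive probability and is independent of the larger values. Since $\tau<\infty$ almost surely, the values exceeding $k$ almost surely have a common positive sum by themselves. This holds for every $k$, so the intersection is infinite. ∎

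*Remark.* The failure of $m$ samples at $\alpha_m$ extends to the strong $\alpha$-logarithmic measures of [BFJL]. Their short cycle counts converge to independent variables $Z_j$ [ABT2], and the defining condition gives $\sum_jd_{TV}(Z_j,X_j)<\infty$. So we may couple them with $Z_j=X_j$ for all large $j$. The preceding paragraph then gives a common positive sum almost surely.

**Proof of Theorem 2.** By (11) and Proposition 12, both $f(b)$ and $f(n)$ are asymptotic to
$$2V\,\mathbb E\big(\xi/\sqrt{d\log_2n}-\theta\big)^+ .$$
This quantity is $\gg(\log n)^{-1/2}$, because $\theta\sqrt{\log n}$ is bounded above. Since $\alpha_m\ge1/(2\log2)>1/2$, all the error terms in Proposition 16 are of smaller order. The statement about sumsets is part of Proposition 12. ∎

**Proof of Theorem 3.** Put $\alpha_m^*=\alpha_me^\kappa$, and note that $\gamma(\alpha)=\psi(\theta)/\log2$.

*Upper bound.* Let $T=\lfloor\log_2n\rfloor$ and $\theta'=\min(\theta,\kappa)$. Proposition 16, (11), monotonicity, (1) and Corollary 10(a) give
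$$G_{n,m}(\alpha)\ll\mathbb P_{\theta'}(\tau>T)=e^{-\psi(\theta')T}\,\mathbb E[e^{\theta'W(T)};\tau>T]\ll e^{-\psi(\theta')T}T^{-3/2}.$$

*Lower bound.* We first work at $\alpha_m$. Put $T=\lfloor\log_2n\rfloor-L_0-4$. Choose $y\in\{1,2\}$ so that
$$k_0=d(T-L_0)-y+m$$
has parity opposite to $mn$. Require the event of Proposition 11, and also the independent event that there are no points in $(T,t_n]$. Since $t_n-T=O(1)$, both hold with probability $\gg(\log n)^{-3/2}$.

On this event the $m$ profiles, restricted to values at most $n$, have total at most $n/4$ and no common positive sum. They have $k_0-m$ elements in all, and each contains a prime from $\mathcal P$. By Lemma 14, with at least the same probability the $\pi_i$ consist of such profiles, each completed by one cycle longer than $n/2$.

Such permutations have no common invariant size, since an invariant set of size at most $n/2$ avoids the long cycle. They have $k_0$ cycles in all, so one of them is odd. By Lemma 15(b), they are all good outside an event of probability $O((\log n)^{-2})$. Hence, with probability $\gg(\log n)^{-3/2}$, the $\pi_i$ invariably generate $S_n$ and have $k_0=d\log_2n+O(1)$ cycles in all.

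Changing the parameter from $\alpha_m$ to $\alpha$ multiplies the probability of each such tuple by
$$e^{\theta k_0}\prod_{j=0}^{n-1}\Big(\frac{\alpha_m+j}{\alpha+j}\Big)^m\asymp n^{\theta d/\log2-m(\alpha-\alpha_m)}=n^{-\gamma(\alpha)}.$$
This proves the lower bound. For $m=3$ we have $\alpha_3=0.9617\ldots<1$ and $\gamma(1)=0.00221\ldots$. ∎

## 8. Proof of Theorem 4

Now $\lambda=\alpha\log2>1$, and constants depend on $\alpha$ but not on $m$.

**Sufficiency.** Let $k=n2^{-j}\ge1$ with $j\ge1$. The events $\sum_{i\le k}iX_i<k/2$ and $|X|<n/2$ are decreasing. By (10) and Harris's inequality, they hold together with probability $\gg1$. Completing such a profile by one long cycle gives a permutation with no invariant size in $(k/2,k]$.

So by Lemmas 14 and 15(c) there is $c_0>0$ such that, for large $n$, with probability at least $c_0$ the permutation $\pi$ is good and has no invariant size in $(k/2,k]$. At most $\log_2n$ such intervals cover $[1,n/2]$. Thus the good samples have no common invariant size with probability at least $1-(1-c_0)^m\log_2n$.

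This tends to $1$ when $m\ge C\log\log n$ and $C$ is large. By Lemma 13(b), some sample is odd with probability tending to $1$. Lemma 15(a) now gives invariable generation.

**Necessity.** Consider a single colour, with counts $N$ and total $\Lambda$. Let $Q(t)$ be the probability over the bits that $Y(t)=0$, and put
$$\phi_t=2^{-t}\Lambda(t)+2^tQ(t).$$
Splitting by the last block in which the bits differ, as in Lemma 7, gives
$$\mathbb E[\phi_t\mid\mathcal G_s]\le\big(2^{s-t}+2^{t-s-N(s,t]}\big)\phi_s+\sum_{s<r\le t}\big(2^{r-t}N(r-1,r]+8\cdot2^{t-r-N(r,t]}\big).$$
Since $\lambda>1$, some $a\in(0,1)$ satisfies $\mathbb E\,2^{a(1-N(0,1])}<1$. Take $a$th powers and average over the counts after time $s$. For some $\rho<1$ and $C_1$ we obtain
$$\mathbb E[\phi_t^a\mid\text{points up to time }s]\le2\rho^{t-s}\phi_s^a+C_1.\tag{12}$$
As $\phi_0=1$, this implies $\mathbb E\phi_t^a\ll1$. Fix an integer $K$ with $K^a\ge2(C_1+1)$, and let $L=L(K)$.

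By monotonicity we may take $m=\lfloor c\log\log n\rfloor$. Put $T=\lfloor\frac12\log_2n\rfloor$ and $\ell=\lfloor\sqrt T\rfloor$. Consider the checkpoints $s=0,\ell,\dots,(\ell-1)\ell$. By Markov's inequality, with probability $1-o(1)$ every colour has $\phi_s^a\le T$ at every checkpoint.

Condition on the points up to a checkpoint $s$ at which this holds, and put $t=s+\ell-L$. By (12), for large $n$ each colour independently has $\phi_t\le K$ with probability at least $\frac12$. If they all do, then each $\mathcal L_i(t)$ lies in $[0,K2^t]$ and has at least $2^t/K$ elements. Therefore
$$|D(t)|\ge\frac{(2^t/K)^m}{K2^t+1}\ge\frac{2^{(m-1)t}}{2K^{m+1}} .$$
Independently, $\Gamma(t)$ has probability $(\lambda e^{-\lambda L})^m$. Lemma 8 is conditional on the counts, so it holds at every $\alpha$. It follows that $\tau\le s+\ell$ with conditional probability at least $c_1^m$, for some constant $c_1>0$.

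Conditioning successively at the checkpoints,
$$\mathbb P(\tau>T)\le o(1)+(1-c_1^m)^\ell ,$$
which tends to $0$ if $c$ is small enough. So, with probability $1-o(1)$, the values at most $\sqrt n$ have a common positive sum. Lemma 13(a) turns this into a common invariant size of the permutations, with error $O(m/\sqrt n)$. Hence $G_{n,m}(\alpha)\to0$. ∎
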